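\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lb}{\overline{\mathcal{L}}}
\newcommand{\ab}{\overline{\mathcal{A}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CX}{{\mathcal{X}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\hhat}{\widehat h^0}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\volhat}{\widehat{\mathrm{vol}}}
\newcommand{\dvol}{\mathrm{dvol}}

\begin{document}
\title{Effective Bounds of Linear Series by Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

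\maketitle

\tableofcontents

\section{Introduction}

This paper gives short proofs of the effective Hilbert--Samuel inequalities of Yuan and Zhang \cite[Theorems 1.1--1.4]{YZ}, both on projective varieties and on arithmetic varieties. No hypothesis is added, and the arithmetic error term becomes smaller. The supplementary refinement for arithmetic 3-folds in \cite[Theorem 1.5]{YZ} is not treated here.

The proofs in \cite{YZ}, like those of the parallel results of Chen \cite{Ch2}, fiber a birational model of the variety over a curve and argue by induction on the dimension. We replace this by a single count of linearly independent sections. The arithmetic inequalities then follow by an integration.

\subsection{Geometric case}

Consider a line bundle $L$ on a projective variety $X$ of dimension $n\geq 1$ over a field $k$. Tensor products are written additively, and
$$
\vol(L)=\limsup_{m\to\infty}\frac{h^0(mL)}{m^n/n!}.
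$$
As in \cite{YZ}, \emph{pseudo-effective} means having non-negative intersection with every product of $n-1$ nef line bundles. For $B$ big and base-point-free, let $\lambda_{L,B}$ be the least $\lambda\geq0$ making $\lambda B-L$ pseudo-effective. The error term is measured by
$$
\varepsilon(L)=\inf_B\ (\lambda_{L,B}+1)^{n-1}B^n.
$$

\begin{theorem}[Yuan--Zhang] \label{main1}
For every line bundle $L$ on a geometrically integral projective variety $X$ of dimension $n$ over a field,
$$
h^0(L)\leq \frac1{n!}\vol(L)+n\,\varepsilon(L).
$$
\end{theorem}

Earlier bounds of Koll\'ar and Matsusaka \cite{KM} concern the multiples of a line bundle under positivity assumptions. Chen \cite[Theorem 1.2]{Ch2} treats graded linear series, with an error term depending on a tower of fibrations.

For ``small'' line bundles the main term can be halved, as in Clifford's theorem.

\begin{theorem}[Yuan--Zhang] \label{main2}
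In Theorem \ref{main1}, suppose also that $X$ is smooth and $\omega_X-L$ is pseudo-effective. Then
$$
h^0(L)\leq \frac1{2(n!)}\vol(L)+n\,\varepsilon(L).
$$
\end{theorem}

A first version is due to T. Zhang \cite{Zht}. The arXiv version of \cite{YZ} assumes characteristic zero in order to resolve singularities; the validity in positive characteristic is recorded in \cite[\S2]{HZ}. The proof below is the same in all characteristics.

\subsection{Arithmetic case}

Let $K$ be a number field. An \emph{arithmetic variety} over $O_K$ is a normal scheme $\CX$ of dimension $n\geq2$, projective and flat over $O_K$, with $\CX_K$ geometrically connected. Hermitian line bundles carry continuous metrics invariant under conjugation. For such a bundle $\lb$, put
$$
\hhat(\lb)=\log\#\{s\in H^0(\CX,\CL):\|s\|_{\sup}\leq1\},\qquad
\volhat(\lb)=\limsup_{m\to\infty}\frac{\hhat(m\lb)}{m^n/n!}.
$$
It is \emph{effective} if $\hhat(\lb)>0$ and \emph{big} if $\volhat(\lb)>0$. It is \emph{nef} if its metric is semipositive and its degree on every integral curve in $\CX$ is non-negative.

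The \emph{volume derivative} of \cite{YZ} is
$$
\dvol(\lb)=\sup\ \CA_K^{n-1}.
$$
Here $\ab$ runs over the nef hermitian $\QQ$-line bundles on birational models $\pi:\CX'\to\CX$ for which a positive multiple of $\pi^*\lb-\ab$ is effective. It is positive for big $\lb$.

\begin{theorem} \label{main3}
Let $\lb$ be a big hermitian line bundle on an $n$-dimensional arithmetic variety $\CX$ over $O_K$, and put $r=[K:\QQ]\,h^0(\CL_K)$. Then
$$
\hhat(\lb)\leq\left(\frac1{n!}+\frac{(n-1)\varepsilon(\CL_K)}{\dvol(\lb)}\right)\volhat(\lb)+r\log4.
$$
\end{theorem}

\begin{theorem} \label{main4}
In Theorem \ref{main3}, suppose also that $\CX_K$ is smooth and $\omega_{\CX_K}-\CL_K$ is pseudo-effective. Then
$$
\hhat(\lb)\leq\left(\frac1{2(n!)}+\frac{(n-1)\varepsilon(\CL_K)}{\dvol(\lb)}\right)\volhat(\lb)+r\log4.
$$
\end{theorem}

These are \cite[Theorems 1.3 and 1.4]{YZ} with $4r\log(3r)$ lowered to $r\log 4$. The gain comes from a lattice argument of Henk \cite{He}.

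\subsection{Ideas of proofs}

\subsubsection*{The counting argument}

Theorem \ref{main1} is the sum of the two inequalities
$$
h^0(L-nB)\leq\frac1{n!}\vol(L),\qquad
h^0(L)-h^0(L-nB)\leq n(\lambda_{L,B}+1)^{n-1}B^n.
$$
Take generic sections $t_1,\dots,t_n$ of $B$ as coordinates, so that every non-zero section has a leading exponent $a\in\NN^n$. If $s$ is a section of $L-nB$ with exponent $a$, then the products $s^mt_1^{b_1}\cdots t_n^{b_n}$ with $0\leq b_i<m$ give sections of $mL$ whose exponents fill the cube $ma+\{0,\dots,m-1\}^n$. These cubes are disjoint for different $a$, which leads to the first inequality. The second one counts the exponents with $a_1<n$.

\subsubsection*{Old and new ingredients}

\begin{itemize}
\item[(1)] Leading exponents along a flag come from the theory of Okounkov bodies \cite{Ok,LM,KK}; see \cite{Se} for flags cut out by one linear system. Placing a unit cube at each lattice point is a classical way to bound their number by a volume. Chen \cite[\S1]{Ch2} considers counting lattice points in the Okounkov body, and sets this aside because the boundary term is hard to control uniformly. The new point here is that adding $nB$ makes room for all the cubes, so no boundary has to be estimated. The geometric proofs need no blow-up, fibration, induction on the dimension or convex geometry.

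\item[(2)] In the arithmetic case we follow Chen \cite{Ch2} and Boucksom--Chen \cite{BC} in filtering sections by their norms and integrating the rank. Only the easy half of their volume formula is needed, and it is proved below. The iterated decomposition of hermitian line bundles, the arithmetic Fujita approximation and the differentiability of $\volhat$, all used in \cite{YZ}, do not appear.

\item[(3)] Theorem \ref{main1} uses only basic projective geometry, and Theorem \ref{main2} adds Clifford's theorem for curves. The arithmetic case also uses resolution of singularities over $K$ and the asymptotic Hilbert--Samuel formula for nef bundles. The latter enters only because $\dvol$ is defined through nef bundles.
\end{itemize}

\section{Geometric case}

In this section we filter spaces of sections along a generic flag, and then obtain Theorems \ref{main1} and \ref{main2} by counting graded pieces. Throughout, $X$ is geometrically integral and projective of dimension $n\geq1$, $B$ is a fixed big and base-point-free line bundle, and $d=B^n$. We write $\NN=\{0,1,2,\dots\}$ and $|a|=\sum a_i$ for $a\in\NN^j$.

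\subsection{Filtration of sections}

\subsubsection*{The generic flag}

Choose a basis $f_1,\dots,f_q$ of $H^0(B)$ and $nq$ indeterminates $u_{il}$. Put
$$
t_0=f_1,\qquad t_i=u_{i1}f_1+\cdots+u_{iq}f_q\quad(1\leq i\leq n).
$$
For $0\leq i\leq n$, let $Y_i\subset X_{k(u)}$ be the subscheme $t_1=\cdots=t_i=0$.

\begin{lemma} \label{flag}
The scheme $Y_i$ is integral of dimension $n-i$, and its generic point lies over that of $X$. If $X$ is smooth, then $Y_i$ is regular.
\end{lemma}

\begin{proof}
As $B$ is base-point-free, the same equations define in $X\times\mathbb A^{nq}$ a vector bundle of rank $nq-i$ over $X$. Its total space is integral of dimension $n+nq-i$, and regular if $X$ is smooth. The fiber of this space over the generic point of $\mathbb A^{nq}$ is $Y_i$. This fiber is non-empty, since the image of $X$ under $|B|$ has dimension $n$ and so meets any intersection of $n$ hyperplanes. All the assertions follow.
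\end{proof}

Replace $k$ by $k(u)$, which changes no $h^0$, volume or intersection number. Now $Y_0=X$, and each $Y_i$ is a Cartier divisor of class $B$ on $Y_{i-1}$. In particular, $Y_n$ is the spectrum of a field of degree $d$ over $k$.

By Stein factorization over the original field, $B$ is the pull-back of an ample line bundle under a birational morphism. By the lemma, this morphism is an isomorphism near $Y_n$. Hence we can fix an integer $c\geq1$ such that
\begin{itemize}
\item $|cB|$ embeds an open neighborhood of $Y_n$;
\item the restriction $H^0(X,cB)\to H^0(Y_n,cB)$ is surjective.
\end{itemize}

\subsubsection*{Leading terms}

Fix $j\in\{n-1,n\}$. Let $s=s_0$ be a non-zero section of a line bundle $M$ on $X$. For $i=1,\dots,j$ in turn, write
$$
s_{i-1}=t_i^{a_i}\sigma_i\ \text{ on } Y_{i-1},\qquad s_i=\sigma_i|_{Y_i},
$$
with $\sigma_i$ a regular section and $a_i$ maximal. The maximum exists by Krull's intersection theorem, and maximality means $s_i\neq0$. Call $a=(a_1,\dots,a_j)$ the \emph{exponent} of $s$, and $s_j$ its \emph{leading term}. Let
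$$
G_a(M)\subset H^0(Y_j,M-|a|B)
$$
consist of $0$ and the leading terms of the sections of exponent $a$. These vector spaces are the graded pieces of the filtration of $H^0(M)$ by the lexicographic order of exponents. Thus
\begin{equation} \label{sum}
h^0(M)=\sum_{a\in\NN^j}\dim G_a(M).
\end{equation}

Since every $Y_i$ is integral, exponents add and leading terms multiply when sections are multiplied. This gives
\begin{equation} \label{product}
G_a(M)\cdot G_{a'}(M')\subset G_{a+a'}(M+M'),
\end{equation}
where a product of spaces means the span of the products. By Lemma \ref{flag}, the monomial $t_0^{h-|b|}t_1^{b_1}\cdots t_j^{b_j}\in H^0(hB)$ has exponent $b$. Multiplying by it, we get
\begin{equation} \label{shift}
\dim G_a(M)\leq\dim G_{a+b}(M+hB)\qquad(b\in\NN^j,\ |b|\leq h).
\end{equation}

\subsection{Proofs of the main theorems}

Because $B$ is nef, a pseudo-effective class meets $B^{n-1}$ non-negatively. So Theorems \ref{main1} and \ref{main2} follow from the next statement, on taking $\lambda=\lambda_{L,B}$ and then the infimum over $B$.

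\begin{theorem} \label{numerical}
Let $L$ be a line bundle on $X$, and let $\lambda\geq0$ satisfy $L\cdot B^{n-1}\leq\lambda B^n$. Then
$$
h^0(L)\leq\frac{\gamma}{n!}\vol(L)+n(\lambda+1)^{n-1}B^n
$$
holds with $\gamma=1$. It holds with $\gamma=1/2$ if $X$ is smooth and $L\cdot B^{n-1}\leq\omega_X\cdot B^{n-1}$.
\end{theorem}

The two cases are obtained by adding Lemma \ref{strip} to Proposition \ref{general} and to Proposition \ref{small} respectively. From now on, $M=L-nB$.

\subsubsection*{General case}

Take $j=n$. Every graded piece then lies in a space of sections on $Y_n$, so it has dimension at most $d$.

\begin{lemma} \label{strip}
We have $h^0(L)-h^0(M)\leq n(\lambda+1)^{n-1}d$.
\end{lemma}

\begin{proof}
The sections of $L$ with $a_1\geq n$ are the non-zero elements of $t_1^nH^0(M)$. So the left-hand side is the sum of $\dim G_a(L)$ over the $a$ with $a_1<n$. If a section of $L$ has exponent $a$, then $\sigma_n$ is a non-zero section of $L-|a|B$ on the integral curve $Y_{n-1}$. Taking degrees gives $|a|d\leq L\cdot B^{n-1}$, so $|a|\leq\lambda$. Hence the sum has at most $n(\lambda+1)^{n-1}$ non-zero terms, each at most $d$.
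\end{proof}

\begin{prop} \label{general}
We have $h^0(M)\leq\vol(L)/n!$.
\end{prop}

\begin{proof}
Let $S=\{a:G_a(M)\neq0\}$, so that $h^0(M)\leq d\cdot\#S$ by \eqref{sum}. Take $m>c$, $a\in S$ and $b\in\{0,\dots,m-c-1\}^n$. By \eqref{shift} with $h=nm-c$, then \eqref{product} and the choice of $c$,
$$
\dim G_{ma+b}(mL)\geq\dim G_{ma}(mM+cB)\geq\dim G_0(cB)=d.
$$
The vectors $ma+b$ are pairwise distinct. Therefore \eqref{sum} gives
$$
h^0(mL)\geq(m-c)^n\,d\cdot\#S\geq(m-c)^n\,h^0(M).
$$
Divide by $m^n$ and let $m\to\infty$.
\end{proof}

This settles the case $\gamma=1$, and with it Theorem \ref{main1}.

\subsubsection*{Small case}

For the factor $1/2$, we stop the same count at the curve $C=Y_{n-1}$. So take $j=n-1$.

We use Clifford's theorem in the following form \cite[Theorem 1.6.13]{St}. Let $C$ be a regular integral projective curve over an infinite field $k$, and put $k'=H^0(\CO_C)$ and $e=[k':k]$. With degrees and dimensions taken over $k$, every line bundle $Q$ with $0\leq\deg Q\leq\deg\omega_C$ satisfies $h^0(Q)\leq\frac12\deg Q+e$.

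\begin{prop} \label{small}
If $X$ is smooth and $L\cdot B^{n-1}\leq\omega_X\cdot B^{n-1}$, then $2h^0(M)\leq\vol(L)/n!$.
\end{prop}

\begin{proof}
The curve $C$ is regular by Lemma \ref{flag}. Fix $a$ with $V=G_a(M)\neq0$. Let $P$ be the invertible subsheaf of $(M-|a|B)|_C$ generated by $V$, and put $Q=P+B|_C$. By adjunction,
$$
0<\deg Q\leq L\cdot B^{n-1}\leq(\omega_X+(n-1)B)\cdot B^{n-1}=\deg\omega_C.
$$
As $Q$ is base-point-free and $t_n$ vanishes at $Y_n$, the $k'$-subspace $t_nH^0(P)$ of $H^0(Q)$ is proper. Thus $\dim V+e\leq h^0(Q)$, and Clifford's theorem yields
$$
\deg Q\geq2\dim V.
$$

The system $U=V^c\cdot G_0(cB)\subset H^0(C,cQ)$ is base-point-free. It maps $C$ birationally onto its image, because $G_0(cB)$ does. The image is therefore a curve of degree $c\deg Q$, with Hilbert function $p\mapsto\dim U^p$. For $m=pc$ and $b\in\{0,\dots,m-1\}^{n-1}$, relations \eqref{shift} and \eqref{product} now give
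\begin{align*}
\dim G_{ma+b}(mL)&\geq\dim G_{ma}(mM+mB)\geq\dim U^p\\
&=m\deg Q+O(1)\geq2m\dim G_a(M)+O(1),
\end{align*}
where $O(1)$ is independent of $b$. The vectors $ma+b$ are again distinct, and only finitely many $a$ occur. By \eqref{sum},
$$
h^0(mL)\geq2m^nh^0(M)+O(m^{n-1}).
$$
Let $m\to\infty$ through the multiples of $c$.
\end{proof}

This finishes the proofs of Theorems \ref{numerical} and \ref{main2}.

\begin{remark}
Put $\ell=\lfloor\lambda\rfloor$. Counting exactly the $a\in\NN^n$ with $a_1<n$ and $|a|\leq\ell$ improves the error term of Theorem \ref{numerical} to $\big(\binom{\ell+n}{n}-\binom{\ell}{n}\big)B^n$.
\end{remark}

\section{Arithmetic case}

This section contains the proofs of Theorems \ref{main3} and \ref{main4}. In \S\ref{prelim} we compare $\hhat$ with an integral of ranks. In \S\ref{derivative} we bound the length of the interval of integration, and in \S\ref{final} we bound the integrand by Theorem \ref{numerical}. We abbreviate $\kappa=[K:\QQ]$, and write $\|\cdot\|$ for the supremum norm.

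\subsection{Notations and preliminary results} \label{prelim}

\subsubsection*{Successive minima}

Let $\lb$ be any hermitian line bundle on $\CX$, and let $r$ be the rank of the lattice $\Lambda=H^0(\CX,\CL)$. For $t\in\RR$, let $r(\lb,t)$ be the rank of the subgroup generated by the sections of norm at most $e^{-t}$. Put
$$
I(\lb)=\int_0^\infty r(\lb,t)\,dt.
$$
In the next lemma the lower bound is standard, and the proof of the upper bound is Henk's \cite[\S2]{He}.

\begin{lemma} \label{lattice}
We have $I(\lb)-r\log r\leq\hhat(\lb)\leq I(\lb)+r\log4$, where $0\log0=0$.
\end{lemma}

\begin{proof}
For $i=1,\dots,r$, choose a shortest $x_i\in\Lambda$ outside the $\QQ$-span of $x_1,\dots,x_{i-1}$, and put $\mu_i=\|x_i\|$. Then $\mu_1\leq\cdots\leq\mu_r$ and $r(\lb,t)=\#\{i:\mu_i\leq e^{-t}\}$. Hence
$$
e^{I(\lb)}=\prod_i\max\{1,1/\mu_i\}.
$$
The sums $\sum a_ix_i$ with integers $0\leq a_i\leq1/(r\mu_i)$ are distinct and have norm at most $1$. There are at least $r^{-r}e^{I(\lb)}$ of them, which is the lower bound.

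Next choose a basis $y_1,\dots,y_r$ of $\Lambda$ such that, for all $i$, the vectors $y_1,\dots,y_i$ have the same $\QQ$-span as $x_1,\dots,x_i$. Let $q_i$ be the least of $1,2,4,\dots$ with $q_i\mu_i>2$. Then $q_i\leq4\max\{1,1/\mu_i\}$, and $q_i$ divides $q_1,\dots,q_{i-1}$. Let $y$ be a non-zero element of $\Lambda'=\bigoplus\ZZ q_iy_i$, with last non-zero coordinate in position $i$. Then $y/q_i$ lies in $\Lambda$ and outside the span of $x_1,\dots,x_{i-1}$, so $\|y\|\geq q_i\mu_i>2$. Consequently the elements of norm at most $1$ inject into $\Lambda/\Lambda'$, whose order is $\prod q_i\leq4^re^{I(\lb)}$.
\end{proof}

\subsubsection*{Asymptotic ranks}

The rank of $H^0(\CX,m\CL)$ is $O(m^{n-1})$, so the lemma gives
\begin{equation} \label{asymptotic}
I(m\lb)=\hhat(m\lb)+o(m^n).
\end{equation}
Define a non-increasing function by
$$
\phi(t)=\liminf_{m\to\infty}\frac{r(m\lb,mt)}{m^{n-1}}.
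$$
By Fatou's lemma and \eqref{asymptotic},
\begin{equation} \label{fatou}
\int_0^\infty\phi(t)\,dt\leq\liminf_{m\to\infty}\frac{I(m\lb)}{m^n}\leq\frac1{n!}\volhat(\lb).
\end{equation}

\subsubsection*{Nef line bundles}

We quote the arithmetic Hilbert--Samuel formula: every nef hermitian line bundle $\ab$ on an arithmetic variety of dimension $n$ satisfies
\begin{equation} \label{HS}
\hhat(m\ab)=\frac{m^n}{n!}\ab^n+o(m^n).
\end{equation}
The ample case is due to Gillet--Soul\'e \cite{GS} and S. Zhang \cite{Zhs}, and the nef case to Moriwaki \cite{Mo1,Mo2}. See \cite{Ch1,Yu} for the fact that the upper limit defining $\volhat$ is a limit.

For $\delta>0$, let $\ab_\delta$ be $\ab$ with its metric multiplied by $e^{-\delta}$. It is again nef, and $\ab_\delta^n=\ab^n+n\delta\kappa\,\CA_K^{n-1}$.

\subsection{Volume derivative} \label{derivative}

The invariant $\dvol$ is needed only to show that no section is too short. The argument is the cone estimate familiar for filtered linear series; compare \cite[\S2]{BJ}.

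\begin{prop} \label{short}
If $\lb$ has a non-zero section $s$ with $\|s\|\leq e^{-\tau}$ for some $\tau>0$, then
$$
\kappa\,\tau\,\dvol(\lb)\leq\volhat(\lb).
$$
\end{prop}

\begin{proof}
Take $\pi:\CX'\to\CX$ and $\ab$ as in the definition of $\dvol$. We must show $\kappa\tau\CA_K^{n-1}\leq\volhat(\lb)$. As $\CX$ is normal, pulling back changes neither the sections nor their norms, so we may assume $\CX'=\CX$. Replacing $(\lb,\ab,s,\tau)$ by $(p\lb,p\ab,s^p,p\tau)$ multiplies the left-hand side by $p^n$ and the right-hand side by at most $p^n$. Thus we may also assume that $\ab$ is a hermitian line bundle, and that $\lb-\ab$ has a non-zero section $z$ with $\|z\|\leq1$.

Put $\alpha=\kappa\,\CA_K^{n-1}/(n-1)!$. For fixed $\delta>0$, apply \eqref{asymptotic} and \eqref{HS} to $\ab_\delta$ and $\ab$. We get
$$
m\delta\cdot r(m\ab,-m\delta)\geq\int_{-m\delta}^0r(m\ab,t)\,dt
=I(m\ab_\delta)-I(m\ab)=\delta\alpha m^n+o(m^n).
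$$
So $m\ab$ has at least $(\alpha+o(1))m^{n-1}$ independent sections of norm at most $e^{m\delta}$.

Now fix $0\leq t<\tau$ and $0<\theta<1-t/\tau$. Take $\delta=(1-\theta)\tau-t$ and $i=\lfloor\theta m\rfloor$. Multiplication by $z^is^{m-i}$ injects $H^0(i\CA)$ into $H^0(m\CL)$. It sends a section of norm at most $e^{i\delta}$ to one of norm at most
$$
e^{i\delta-(m-i)\tau}\leq e^{m\delta-(1-\theta)m\tau}=e^{-mt}.
$$
Hence $\phi(t)\geq\theta^{n-1}\alpha$, and letting $\theta$ increase gives $\phi(t)\geq(1-t/\tau)^{n-1}\alpha$. Integrating over $[0,\tau]$ and using \eqref{fatou}, we obtain $\alpha\tau/n\leq\volhat(\lb)/n!$, as required.
\end{proof}

\subsection{Proofs of the main theorems} \label{final}

The two theorems are proved together. Put $\gamma=1$ in the setting of Theorem \ref{main3}, and $\gamma=1/2$ in that of Theorem \ref{main4}. Write $X=\CX_K$ and $L=\CL_K$. The variety $X$ is normal and geometrically integral, of dimension $n-1$.

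\begin{prop} \label{level}
For $0\leq u<t$, we have
$$
r(\lb,t)\leq\gamma\,\phi(u)+(n-1)\kappa\,\varepsilon(L).
$$
\end{prop}

\begin{proof}
We may assume $r(\lb,t)>0$. Let $s_1,\dots,s_q$ be the sections of $\CL$ of norm at most $e^{-t}$, and let $V\subset H^0(L)$ be their $K$-span. Resolve the base ideal of $V$. This gives a birational morphism $\pi:X'\to X$ with $X'$ smooth and projective, and an invertible subsheaf $N\subset\pi^*L$ generated by $V$.

Let $B$ be big and base-point-free on $X$, and put $B'=\pi^*B$. Since $\pi^*L-N$ is effective,
$$
N\cdot B'^{\,n-2}\leq L\cdot B^{n-2}\leq\lambda_{L,B}\,B'^{\,n-1}.
$$
When $\gamma=1/2$, we also have $N\cdot B'^{\,n-2}\leq\omega_X\cdot B^{n-2}\leq\omega_{X'}\cdot B'^{\,n-2}$, because $\omega_{X'}-\pi^*\omega_X$ is effective. Apply Theorem \ref{numerical} to $(X',N,B')$ and take the infimum over $B$. The result is
$$
r(\lb,t)\leq\kappa\,h^0(N)\leq\gamma\,\frac{\kappa\,\vol(N)}{(n-1)!}+(n-1)\kappa\,\varepsilon(L).
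$$

It remains to check that $\kappa\,\vol(N)/(n-1)!\leq\phi(u)$. As $V$ generates $N$, Serre's finiteness theorem shows that $R=\bigoplus_{m\geq0}H^0(X',mN)$ is a finite module over $K[s_1,\dots,s_q]$, hence over $\QQ[s_1,\dots,s_q]$. In particular, $h^0(mN)$ is a polynomial in $m$ for large $m$. By the normality of $X$,
$$
H^0(X',mN)\subset H^0(X,mL)=H^0(\CX,m\CL)\otimes\QQ.
$$
So we can choose finitely many homogeneous generators of the module $R$ that are sections over $\CX$. Their products with the monomials in the $s_i$ span $R$ over $\QQ$. Those of degree $m$ have norm $O(e^{-mt})$, uniformly, and this is below $e^{-mu}$ for large $m$. Hence $r(m\lb,mu)\geq\kappa\,h^0(mN)$ for large $m$. Divide by $m^{n-1}$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main3} and \ref{main4}]
By Lemma \ref{lattice}, it suffices to show
$$
I(\lb)\leq\left(\frac{\gamma}{n!}+\frac{(n-1)\varepsilon(L)}{\dvol(\lb)}\right)\volhat(\lb).
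$$
We may assume $I(\lb)>0$. Then the least norm of a non-zero section is $e^{-\tau}$ with $\tau>0$, and $r(\lb,t)=0$ for $t>\tau$. The monotone function $\phi$ is continuous almost everywhere, so Proposition \ref{level} holds with $u=t$ for almost all $t>0$. Integrating over $[0,\tau]$ and using \eqref{fatou}, we find
$$
I(\lb)\leq\frac{\gamma}{n!}\volhat(\lb)+(n-1)\varepsilon(L)\,\kappa\tau.
$$
Finally, $\kappa\tau\leq\volhat(\lb)/\dvol(\lb)$ by Proposition \ref{short}.
\end{proof}

\end{document}
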